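\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\LCE}{\mathsf{LCE}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Query:} #3\end{minipage}}\medskip}

\title{Internal Pattern Matching in Small Space via Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An internal pattern matching (IPM) query on a string $S$ of length $n$ specifies fragments $P$ and $T$ of $S$ with $|T|<2|P|$ and asks where $P$ occurs in $T$. Bathie, Charalampopoulos, and Starikovskaya [CPM 2024] gave a nearly optimal space-time trade-off for these queries in the read-only setting. We give a short proof of their trade-off, with slightly better bounds: for any $\tau=O(n/\log^2 n)$, we achieve $O(\tau+\log n)$ query time with $O((n/\tau)\log n)$ extra space and $O(n\log_{n/\tau}n)$ deterministic construction time. The proof is an elementary reduction to longest common extension queries. Besides an index for those queries, we store only the position of the smallest suffix in each block of $S$ and a range minimum structure on these positions. An IPM query is answered by a constant number of binary searches.
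\end{abstract}

\section{Introduction}

In the \textsc{Internal Pattern Matching} (IPM) problem, we preprocess a string $S$ of length $n$ so that, given the endpoints of two fragments $P$ and $T$ of $S$, we can quickly find $P$ in $T$. We make the usual assumption $|T|<2|P|$, under which the answer is one arithmetic progression. IPM queries and longest common extension (LCE) queries are the non-trivial primitives of the \texttt{PILLAR} model~\cite{CKW}, in which many approximate pattern matching algorithms are formulated.

Keller et al.~\cite{KKFL} solved the decision version of IPM by range searching. Kociumaka, Radoszewski, Rytter, and Wale\'n~\cite{KRRW} achieved constant query time in linear space, and Duyster and Kociumaka~\cite{DK} achieved logarithmic query time on compressed and dynamic strings. In the \emph{read-only} setting, $S$ is available for random access and only the additional memory is counted. The main result of Bathie, Charalampopoulos, and Starikovskaya~\cite[Corollary~1.1]{BCS} is a trade-off for this setting. For any integer $\tau=O(n/\log^2 n)$, they answer queries in $O(\tau+\log n\,(\log\log n)^3)$ time, after a construction that takes $O(n\log_{n/\tau}n+(n/\tau)\log^4 n\log\log n)$ time and $O((n/\tau)\log n\,(\log\log n)^3)$ extra space.

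\subsection{Our Main Contribution: A Short Proof of the Trade-off}

We prove the following statement. It covers the same range of $\tau$, and each of its three bounds is at most the corresponding bound of~\cite{BCS}.

\begin{corollary}\label{cor:main}
Let $S$ be a read-only string of length $n$ over an integer alphabet, and let $\tau=O(n/\log^2 n)$ be a positive integer. In $O(n\log_{n/\tau}n)$ time and $O((n/\tau)\log n)$ extra space, one can deterministically build a data structure that, given $p,p',t,t'\in[1\dd n]$ with $t'-t\le 2(p'-p)$, returns all occurrences of $P=S[p\dd p']$ in $T=S[t\dd t']$ in $O(\tau+\log n)$ time.
\end{corollary}

It follows from a general reduction (\textbf{Theorem~\ref{thm:main}}): any index that answers LCE queries in $O(q)$ time can be extended, in $O(n)$ time and with $O(n/q)$ more words, to answer IPM queries in $O(q\log n)$ time.

\medskip\noindent\textbf{Technical overview.}
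Let $M$ be the lexicographically smallest substring of length about $2|P|/3$ that starts in the first third of $P$. Consider $|P|/3$ consecutive positions at which $P$ might occur. The first thirds of all these potential occurrences share a position $c$. Hence, walking from $c$ to the copy of $M$ in a true occurrence, we never pass the start of a substring smaller than $M$. This lets us find the copies of $M$ that matter by binary search, provided that we can compute the smallest suffix starting in a given interval. Ties between copies of $M$ leave at most three candidates for the leftmost occurrence of $P$. To support the interval queries, we precompute their answers for blocks of $q$ positions and handle partial blocks with Duval's algorithm.

The proof in~\cite{BCS} takes a different route. It selects anchors from a $\tau$-partitioning set, computes the $\tau$-runs of $S$, groups them by Lyndon root, and adds further anchors for them. It then searches the anchors using two sparse suffix trees, weighted ancestor and predecessor structures, and three-dimensional range emptiness queries. The choice of anchor depends on the periodicity of $P$, of a prefix of $P$, and of $T$, and short patterns are treated separately. Our reduction needs none of these components, and one procedure handles all patterns. Its only non-textbook ingredient is the LCE index of Kosolobov and Sivukhin~\cite{KS}, on which~\cite{BCS} also depends (see Section~\ref{sec:lce}).

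Several of the ideas that we use are known. The string $M$ is a \emph{minimizer}~\cite{SWA,RHHMY}. Minimizers under a random order were used for IPM in the conference version of~\cite{KRRW}, where the randomness makes them few enough to be stored. Aligning the ends of two periodic fragments is a standard step, found in both~\cite{KRRW} and~\cite{BCS}. Range minima over suffix ranks, and the principle that only the extreme terms of a progression of occurrences can be smallest, are familiar from work on minimal suffixes and rotations~\cite{BGKKS,Koc,WY}. What we believe to be new is that the minimizers need not be few, or stored at all: under the plain lexicographic order, they can be located at query time.

\subsection{Applications}

The small-space algorithms for internal queries and approximate pattern matching in~\cite[Section~4]{BCS} use the trade-off as a black box, so Corollary~\ref{cor:main} can replace it there. The asymmetric streaming algorithms of~\cite{BCS} use a different statement, about an extended decision query with long $P$ and unrestricted $T$. Our proof bypasses that statement and does not reprove it.

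\section{Preliminaries}

We work in the word RAM model and measure space in $\Theta(\log n)$-bit words. The letters of $S=S[1]\cdots S[n]$ are integers bounded by $n^{O(1)}$. We write $[i\dd j]$ and $[i\dd j)$ for closed and half-open intervals of integers, $S[i\dd j]$ and $S[i\dd j)$ for the corresponding fragments, and $S[i\dd]$ for the suffix $S[i\dd n]$. A string $Z$ \emph{occurs at} $i$ if it is a prefix of $S[i\dd]$. A string $X$ has \emph{period} $d$ if $X[i]=X[i+d]$ for all $i\in[1\dd |X|-d]$. Strings are ordered lexicographically, with a proper prefix of $X$ being smaller than $X$.

The query $\LCE(i,j)$ returns the length of the longest common prefix of $S[i\dd]$ and $S[j\dd]$. One such query, followed by one letter comparison, determines the order of any two fragments of $S$.

\begin{fact}[{\cite[Section~2]{KS}}]\label{fact:lce}
For any $b\le n$ with $b=\Omega(\log^2 n)$, an index that answers LCE queries on a read-only string $S$ in $O(n/b)$ time can be built deterministically in $O(n\log_b n)$ time and $O(b)$ extra space.
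\end{fact}

\begin{fact}[Range minima~\cite{GBT,BF}]\label{fact:rmq}
An array of $k$ elements of a totally ordered set can be preprocessed using $O(k)$ time, space, and comparisons so that the position of the minimum of any subarray can be found in $O(1)$ time, with no further comparisons.
\end{fact}

\begin{fact}[Duval's algorithm~\cite{Duval}]\label{fact:duval}
Given a read-only string $X$, one can list, from left to right, in $O(|X|)$ time and $O(1)$ extra space, all positions $i$ such that $X[i\dd]<X[i'\dd]$ for every $i'<i$.
\end{fact}

These are the starting positions of the factors in the Lyndon factorisation of $X$, which is what Duval's algorithm outputs; see also~\cite{MRRS}. The last fact is folklore, and we include its proof.

\begin{fact}\label{fact:ap}
The occurrences of a string $Z$ that start in an interval of at most $|Z|$ positions form an arithmetic progression. If it has first term $y$, last term $y'>y$, and difference $d$, then $S[y\dd y'+|Z|)$ has period $d$.
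\end{fact}
\begin{proof}
If $Z$ occurs at $z$ and $z+d$, where $d<|Z|$, then $S[z\dd z+d+|Z|)$ has period $d$, and hence so does $Z$. Let $z$, $z+d$, and $z+d+d'$ be consecutive occurrences in the interval. As $d+d'<|Z|$, the periodicity lemma~\cite{FW} shows that $Z$ has period $g=\gcd(d,d')$. Since $g$ divides $d$, the fragment $S[z\dd z+d+|Z|)$ has period $g$ too, so $Z$ occurs at $z+g$. Thus $d=g$, and likewise $d'=g$. The second claim follows by applying the first sentence of this proof to each pair of consecutive terms.
\end{proof}

\section{Internal Pattern Matching}

Throughout this section, we assume that LCE queries on $S$ take $O(q)$ time, for some integer $q\in[1\dd n]$. We begin with an auxiliary problem.

\problem{Smallest Suffix}{A read-only string $S$ of length $n$.}{Given a non-empty interval $I\subseteq[1\dd n]$, return the position $\mu(I)\in I$ at which the smallest of the suffixes $S[i\dd]$, $i\in I$, starts.}

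\begin{lemma}\label{lem:short}
The position $\mu(I)$ can be computed in $O(|I|+q)$ time and $O(1)$ extra space.
\end{lemma}
\begin{proof}
Let $\mu=\mu(I)$, let $e=\min\{n,\max I+|I|\}$, and let $\#$ be a letter larger than all others. Let $x\in I$ minimise $S[x\dd e]$, and let $x'\in I$ minimise $S[x'\dd e]\#$. We find $x$ and $x'$ in $O(|I|)$ time by applying Fact~\ref{fact:duval} to $S[\min I\dd e]$ and to $S[\min I\dd e]\#$, each time keeping the last listed position that falls in $I$. We claim that $\mu\in\{x,x'\}$, so that one LCE query finishes the computation.

Suppose otherwise. Then $e<n$, since $e=n$ gives $\mu=x$. If neither of two strings is a prefix of the other, appending letters to them does not change their order. Therefore, $x$ can beat $\mu$ only because $S[x\dd e]$ is a proper prefix of $S[\mu\dd e]$. Similarly, $x'$ can beat $\mu$ only because $S[\mu\dd e]$ is a proper prefix of $S[x'\dd e]$. Thus $x'<\mu<x$, and $Z=S[x\dd e]$ occurs at all three positions.

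As $|Z|>|I|$, Fact~\ref{fact:ap} yields a positive $d<|Z|$ such that $\mu-d$ and $\mu+d$ lie in $I$ and $Z$ occurs at both. The suffixes $S[\mu\dd]$ and $S[\mu-d\dd]$ then begin with the same $d$ letters. Deleting these letters turns the inequality $S[\mu\dd]<S[\mu-d\dd]$ into $S[\mu+d\dd]<S[\mu\dd]$, which contradicts the definition of $\mu$.
\end{proof}

\begin{lemma}\label{lem:range}
There is a data structure that answers \textsc{Smallest Suffix} queries in $O(q)$ time and can be built in $O(n)$ time and $O(n/q)$ extra space.
\end{lemma}
\begin{proof}
Split $[1\dd n]$ into blocks of $q$ positions, the last of which may be shorter. Store $\mu(B)$ for each block $B$, computed by Lemma~\ref{lem:short}, and apply Fact~\ref{fact:rmq} to the array of these positions, comparing positions by their suffixes. This takes $O(q)$ time per block. A query interval consists of a range of whole blocks and at most two partial blocks. We handle the former by a range minimum query and the latter by Lemma~\ref{lem:short}, and return the best of the at most three results.
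\end{proof}

We now use these queries to locate a pattern.

\begin{lemma}\label{lem:first}
Let $P=S[p\dd p+m)$ and $w=\lceil m/3\rceil$, and let $[a\dd c]\subseteq[1\dd n-m+1]$ be an interval of at most $w$ positions. Using the data structure of Lemma~\ref{lem:range}, we can find the leftmost occurrence of $P$ that starts in $[a\dd c]$, or report that there is none, in $O(q\log n)$ time.
\end{lemma}
\begin{proof}
Let $h=2w-1$. Define the \emph{key} of a position $i$ as $\key(i)=S[i\dd i+h)$, and its \emph{window} as $W_i=[i\dd i+w)$. We only use keys of positions in $W_p$ and in $[a\dd c+w)$. Since $(w-1)+h\le m$, these keys lie within $S$, and those of $W_p$ lie within $P$.

The smallest key in an interval $I$ is $\key(\mu(I))$. Hence, for a fragment $M$ of $S$, we can test in $O(q)$ time whether $I$ contains a position with key smaller than $M$. By binary search on an endpoint of $I$, we can find the first or the last such position in $O(q\log n)$ time. The same holds for keys that are at most $M$.

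\medskip\noindent\textbf{Algorithm.}
\begin{enumerate}
\item Let $M$ be the smallest key in $W_p$, and let $p+\delta$ be the first position of $W_p$ with this key.
\item Let $\ell-1$ be the last position of $[a\dd c]$ with key smaller than $M$. If there is none, let $\ell=a$.
\item Let $y_1<y_2$ be the first two positions of $[\ell\dd c+w)$ with key at most $M$, and let $d=y_2-y_1$.
\item Consider the candidates
\[
y_1-\delta,\qquad y_2-\delta,\qquad y_1+\LCE(y_1,y_2)-\LCE(p,p+d),
\]
omitting those that are undefined because $y_1$ or $y_2$ does not exist. Return the smallest candidate $i\in[a\dd c]$ with $\LCE(p,i)\ge m$, if there is one.
\end{enumerate}
Note that $d<h\le m$, so $p+d$ is a position of $S$. The algorithm performs four binary searches and $O(1)$ other queries, and so takes $O(q\log n)$ time.

\medskip\noindent\textbf{Correctness.}
The algorithm returns only true occurrences. It remains to show that the leftmost occurrence $j\in[a\dd c]$, if it exists, is a candidate.

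The windows $W_j$ and $W_p$ have the same sequence of keys. Thus no key in $W_j$ is smaller than $M$, and $y:=j+\delta$ is the first position of $W_j$ with key $M$. Since $[j\dd c]\subseteq W_j$, we have $\ell\le j$. Moreover, $[\ell\dd y]\subseteq[\ell\dd c]\cup W_j$, so no key in $[\ell\dd y]$ is smaller than $M$. Consequently, the positions of $[\ell\dd y]$ with key at most $M$ are exactly the occurrences of $M$ in this interval. The interval has at most $2w-1=|M|$ positions, so by Fact~\ref{fact:ap} these occurrences form an arithmetic progression from $y_1$ to $y$.

If the progression has at most two terms, then $y$ is $y_1$ or $y_2$, and $j=y-\delta$ is a candidate.

Otherwise, its difference is $d$ and $y-2d\ge y_1$. The position $y-d$ has key $M$ and precedes $y$, so it lies outside $W_j$; that is, $y-d<j$. Hence
\[
a\le y_1\le y-2d<j-d<j\le y.
\]
By Fact~\ref{fact:ap}, $S[y_1\dd y+h)$ has period $d$, so $\LCE(y_1,y_2)>y-y_1$. It follows that
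\begin{equation}\label{eq:shift}
\LCE(z,z+d)=\LCE(y_1,y_2)-(z-y_1)\qquad\text{for all }z\in[y_1\dd y].
\end{equation}
The position $j-d$ lies in $[a\dd c]$ and $j$ is the leftmost occurrence there, so $\LCE(j-d,j)<m$. Applying~\eqref{eq:shift} to $z=j-d$ and $z=j$ gives $\LCE(j,j+d)<m-d$. Therefore, both letters of the first mismatch between $S[j\dd]$ and $S[j+d\dd]$ lie inside $S[j\dd j+m)=P$, and so $\LCE(j,j+d)=\LCE(p,p+d)$. Substituting this into~\eqref{eq:shift} with $z=j$ shows that $j$ is the third candidate.
\end{proof}

The reduction from IPM to LCE is now immediate.

\begin{theorem}\label{thm:main}
Suppose that LCE queries on a read-only string $S$ of length $n$ can be answered in $O(q)$ time, where $q\in[1\dd n]$. After a further preprocessing that takes $O(n)$ time and $O(n/q)$ extra space, IPM queries on $S$ can be answered in $O(q\log n)$ time.
\end{theorem}
\begin{proof}
We build the data structure of Lemma~\ref{lem:range}. Consider a query with $|P|=m$ and $T=S[t\dd t']$. An occurrence of $P$ in $T$ starts in $J=[t\dd t'-m+1]$, and $|J|\le m$ because $|T|<2m$. Three applications of Lemma~\ref{lem:first} find the first occurrence $j_1\in J$, and three more find the first occurrence $j_2\in J$ after $j_1$. If either does not exist, we are done.

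Otherwise, by Fact~\ref{fact:ap}, the occurrences in $J$ form a progression with first term $j_1$ and difference $d=j_2-j_1$. A position $j=j_1+kd\in J$ with $k\ge1$ is an occurrence if and only if $S[j_1\dd j+m)$ has period $d$: one direction is Fact~\ref{fact:ap}, and the other holds because $P$ occurs at $j_1$. This condition is equivalent to $j+m\le j_2+\LCE(j_1,j_2)$. We thus return the progression $j_1,j_1+d,\ldots$, cut off at $\min\{t'+1,\ j_2+\LCE(j_1,j_2)\}-m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The condition $t'-t\le2(p'-p)$ is equivalent to $|T|<2|P|$. Let $q=\lceil\tau/\log n\rceil$ and $b=\lceil n/q\rceil$. Since $q\le\tau$, we have $b\ge n/\tau=\Omega(\log^2n)$. Fact~\ref{fact:lce} therefore provides LCE queries in $O(q)$ time, and we apply Theorem~\ref{thm:main}. The construction takes $O(n\log_b n)=O(n\log_{n/\tau}n)$ time and $O(n/q)=O((n/\tau)\log n)$ extra space. A query takes $O(q\log n)=O(\tau+\log n)$ time.
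\end{proof}

\subsection{The Role of the LCE Index}\label{sec:lce}

The index of Fact~\ref{fact:lce} is itself built from a partitioning set, but we use only its answers, and any other LCE index could take its place in Theorem~\ref{thm:main}. Citing it adds nothing to the prerequisites of~\cite{BCS}: that proof invokes both the partitioning sets and the sparse suffix tree construction of~\cite{KS}, and the latter is derived in~\cite{KS} from this very index.

Some result of this kind is also unavoidable. As observed in~\cite{BCS}, an IPM query with $|P|=|T|$ tests two fragments for equality, so $O(\log n)$ IPM queries answer an LCE query. Every proof of the trade-off therefore yields a small-space LCE index. Theorem~\ref{thm:main} gives the converse: up to a logarithmic factor in the query time, such an index is all that is needed.

\end{document}
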